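\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\p{\partial}
\def\ve{\varepsilon}
\def\dl{\delta}
\def\la{\lambda}
\def\ls{\lesssim}
\def\dive{\operatorname{div}}
\def\curl{\operatorname{curl}}
\newcommand{\w}[1]{\langle {#1} \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of delayed singularity formation for the three dimensional
compressible Euler equations with non-zero vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Yin proved that a 3D isentropic flow which starts within $\ve$ of a rest
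state, with vorticity of size $\dl$, stays smooth up to the time
$\min\{e^{\kappa_0/\ve}-1,\kappa_0/\dl\}$ for polytropic gases and up to the time
$\kappa_0/\dl$ for Chaplygin gases. We give a short proof of this theorem in which
the vorticity is never estimated at positive times. The solution is compared in the
unweighted space $H^3$ with an exact irrotational flow. One linear energy inequality
both constructs that flow and controls the difference, for both kinds of gases at
once. No long time existence result is assumed. The proof also shows that $\dl$ can
be replaced by the $H^3$ norm of the divergence-free part of the initial velocity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and the main result}

We study the lifespan of smooth solutions to the Cauchy problem
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\p_t\rho+\dive(\rho u)=0,\\
&\p_t(\rho u)+\dive(\rho u\otimes u)+\nabla p=0,\\
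&\rho(0,x)=\bar\rho+\rho^0(x),\quad u(0,x)=u^0(x),
\end{aligned}
\right.
\end{equation}
for the density $\rho>0$ and the velocity $u$ of a gas in $\R^3$. Here $\bar\rho>0$
is a constant and $(\rho^0,u^0)\in C^\infty(\R^3)$. The pressure is that of a
polytropic gas,
\begin{equation}\label{poly}
p(\rho)=K\rho^\gamma,\qquad 1<\gamma<3,
\end{equation}
or that of a Chaplygin gas,
\begin{equation}\label{Chap}
p(\rho)=P_0-\frac K\rho,
\end{equation}
with constants $K,P_0>0$. In the second case we set $\gamma=-1$.

For small, localized, irrotational data of size $\ve$, the velocity potential solves
a quasilinear wave equation. A polytropic flow then lives at least for a time
$e^{C/\ve}$ (see \cite{Sideris91}), after which shocks can form (see \cite{CM14},
\cite{KWYY} and \cite{Yin}). A Chaplygin flow satisfies the null condition and is
global (see \cite{Christodoulou86} and \cite{Klainerman}, and \cite{GaoYin} for weakly
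decaying data). Whether small Chaplygin flows with vorticity are global is related to
a conjecture of Majda \cite[p.~89]{Majda}, which is recorded as open in \cite{GaoYin}.

Lower bounds for the lifespan that improve as the vorticity decreases were found by
Sideris \cite{Sideris97} in 2D and by Morando and Secchi \cite{MS04} in 3D, when the
vorticity is a power of $\ve$. Hou and Yin treated arbitrarily small vorticity, in
\cite{HouYin2D} for 2D Chaplygin gases and in \cite{HouYin} for \eqref{Euler}. To
state the latter result, fix an integer $N\ge8$, write $\w x=\sqrt{1+|x|^2}$, and put
\begin{equation}\label{initial}
\ve:=\sum_{k\le N}\|(\w x\nabla)^k(\rho^0,u^0)\|_{L^2},\qquad
\dl:=\sum_{k\le N-1}\|\w x(\w x\nabla)^k\curl u^0\|_{L^2}.
\end{equation}

\begin{theorem}[Hou and Yin \cite{HouYin}]\label{thm:main}
There are constants $\ve_0,\kappa_0>0$, depending only on $\bar\rho$ and the pressure
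law, such that for $\ve\le\ve_0$ the problem \eqref{Euler} has a solution with
$(\rho-\bar\rho,u)\in C([0,T],H^N(\R^3))$, where

(i) $T=\min\{e^{\kappa_0/\ve}-1,\kappa_0/\dl\}$ for the polytropic gases \eqref{poly};

(ii) $T=\kappa_0/\dl$ for the Chaplygin gases \eqref{Chap}.
\end{theorem}

If $T=\infty$, the interval is understood to be $[0,\infty)$. The statement in
\cite{HouYin} also assumes $\dl\le\dl_0$, which will not be needed. Our purpose is to
give a simpler proof of Theorem~\ref{thm:main}.

\subsection{Remarks and outline of the proof}

\begin{remark}\label{rem:stronger}
Let $\mathbb P$ be the $L^2$ projection onto divergence-free fields. We prove
Theorem~\ref{thm:main} for all $N\ge7$ and with $\dl$ replaced by
\begin{equation}\label{dstar}
\dl_*:=\|\mathbb Pu^0\|_{H^3}.
\end{equation}
This is a stronger statement, because $\dl_*\le C\dl$ by \eqref{dstar:dl} below.
\end{remark}

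\begin{remark}
The proof in \cite{HouYin}, the only one known to us, applies the vector field method
to the rotational solution itself. The vorticity then enters all the decay estimates.
It is controlled by two weighted energies, one of which grows in time, and by a
Helmholtz decomposition at each time. Five norms are coupled in the bootstrap, and the
end of the argument distinguishes cases according to the relative size of $\dl$ and
$\ve$. In the proof below, weighted vector fields act only on an irrotational flow.
There are no vorticity energies, no growing norms and no splitting of space into
regions, and each of the two continuity arguments concerns a single quantity.
\end{remark}

\begin{remark}
Most of our tools are known. Splitting off an irrotational solution goes back to
\cite{Sideris97} and \cite{MS04}, where an incompressible flow is split off as well.
The ghost weight is due to Alinhac \cite{Alinhac01}. It was used for first order
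systems in \cite{LSZ} and \cite{HouYin}, and for uniform bounds on the highest energy
in \cite{Wang}. For the stability of decaying waves under the null condition, see
\cite{Alinhac09} and \cite{Yang}. The unknown $\sigma$ and the good unknown
$u-\sigma\omega$ are taken from \cite{HouYin}. Section~\ref{sect3} is a shortened,
curl-free version of the weighted estimates of that paper. It follows the method of
Klainerman and Sideris \cite{KS96} in the matrix form of Sideris and Thomases
\cite{ST06}, with Sobolev inequalities of the type found in \cite{Sideris00}.
A lifespan of order $1/\dl$ was obtained earlier for the Euler--Maxwell system by
Ionescu and Lie \cite{IL18}.
\end{remark}

We now describe the argument. Let $c(\rho)=\sqrt{p'(\rho)}$. After multiplying $t$,
$\rho$ and $u$ by constants we may assume $\bar\rho=c(\bar\rho)=1$. This affects only
the values of $\ve_0$ and $\kappa_0$, since $e^{\vartheta y}-1\le\vartheta(e^y-1)$ for
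$0\le\vartheta\le1$. Then $c(\rho)=\rho^\la$ with $\la=\frac{\gamma-1}2$. In terms of
$\sigma=(\rho^\la-1)/\la$, the equations are
\begin{equation}\label{reduced}
\left\{
\begin{aligned}
&\p_t\sigma+u\cdot\nabla\sigma+(1+\la\sigma)\dive u=0,\\
&\p_tu+u\cdot\nabla u+(1+\la\sigma)\nabla\sigma=0.
\end{aligned}
\right.
\end{equation}
Write vectors of $\R^4$ as $X=(X_0,X')$ with $X'=(X_1,X_2,X_3)$, and let $e_1,e_2,e_3$
be the standard basis of $\R^3$. Define symmetric $4\times4$ matrices and operators by
\begin{gather*}
A_jX:=(X_j,X_0e_j),\qquad B_j(X):=X_jI+\la X_0A_j,\\
\cA W:=A_j\p_jW=(\dive W',\nabla W_0),\qquad L:=\p_t+\cA,\qquad Q(X,Y):=B_j(X)\p_jY,
\end{gather*}
where a repeated index $j$ is summed from $1$ to $3$. For $U=(\sigma,u)$, the system
\eqref{reduced} becomes
\begin{equation}\label{system}
LU+Q(U,U)=0.
\end{equation}

We write $U=\bar U+V$, where $\bar U$ is an irrotational solution of \eqref{system}
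and $\|V(0)\|_{H^3}$ is about $\dl_*$. The goal is to keep $V$ at that size up to the
time $T$. The terms quadratic in $V$ allow this while $t\dl_*$ is small. The terms
linear in $V$ have coefficients of size $\ve/(1+t)$, so the ordinary energy method
loses a factor $(1+t)^{C\ve}$. This is harmless in (i) but not in (ii). The loss is
removed by the identity
\begin{equation}\label{null}
\ell\cdot B_j(\ell)\ell=2(1+\la)\omega_j,\qquad
\text{where }\ \omega:=\frac x{|x|},\quad \ell:=(1,\omega).
\end{equation}
Its right side vanishes for Chaplygin gases. Every cubic term involving $\bar U$ in
the energy identity then contains a factor transverse to $\ell$. Such a factor has
integrable decay if it comes from $\bar U$, and is controlled by the ghost weight if it
comes from $V$. The point is that \eqref{null} is purely algebraic. Using it requires
no weights or vector fields on $V$, and no information about the curl of $V'$.

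Section~\ref{sect2} fixes the notation and collects elementary inequalities.
Section~\ref{sect3} derives the decay of irrotational solutions from their energy.
The energy inequality is proved in Section~\ref{sect4}. It is applied to $\bar U$ and
to $V$ in Section~\ref{sect5}, which completes the proof.

\section{Preliminaries}\label{sect2}

From now on $\|\cdot\|$ is the norm of $L^2(\R^3)$,
$\|f\|_{H^k}=\sum_{|\alpha|\le k}\|\p_x^\alpha f\|$, and $r=|x|$. We write $f\ls g$
if $f\le Cg$ with $C$ depending only on $\la$. An $\R^4$-valued field $W$ is called
\emph{irrotational} if $\curl W'=0$.

\subsection{Local solutions and the vector fields}

Apart from the Sobolev and Hardy inequalities and other standard facts about Sobolev
spaces, we use only the local theory of symmetric hyperbolic systems
\cite[Chapter~2]{Majda}, in the following form.

\emph{For data in $H^k$ with $k\ge3$, the system \eqref{system} has a unique maximal
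solution $U\in C([0,T^*),H^k)\cap C^1([0,T^*),H^{k-1})$. If $T^*<\infty$, then
$\|U(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.}

For data in $C_0^\infty$ the solution is therefore smooth. By finite speed of
propagation, it is supported in a fixed ball on each compact time interval. If it is
irrotational at $t=0$ it remains so, because $\curl u$ solves a homogeneous linear
transport equation.

Let $\Omega_{ij}=x_i\p_j-x_j\p_i$. We use the seven operators
\begin{equation*}
\p_1,\ \p_2,\ \p_3,\qquad S:=t\p_t+r\p_r,\qquad
\tilde\Omega_{ij}W:=\Omega_{ij}W+(0,W_je_i-W_ie_j)\quad(i<j).
\end{equation*}
We denote any of them by $\Gamma$, and any ordered product of $|a|$ of them by
$\Gamma^a$. Put
\begin{equation*}
|W|_k:=\sum_{|a|\le k}|\Gamma^aW|.
\end{equation*}
Each commutator $[\Gamma,\p_i]$ is either $0$ or some $\pm\p_k$. Let
$\hat\Gamma=S+1$ if $\Gamma=S$, and $\hat\Gamma=\Gamma$ otherwise. By invariance under
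translations, dilations and rotations, each $\Gamma$ preserves irrotational fields, and
\begin{equation*}
\hat\Gamma L=L\Gamma,\qquad \hat\Gamma Q(X,Y)=Q(\Gamma X,Y)+Q(X,\Gamma Y).
\end{equation*}
Hence a smooth solution of \eqref{system} satisfies
\begin{equation}\label{commuted}
L\Gamma^aU=-\sum_{b+c=a}B_j(\Gamma^bU)\,\p_j\Gamma^cU.
\end{equation}
The sum runs over the $2^{|a|}$ ways of distributing the factors of $\Gamma^a$ between
$\Gamma^b$ and $\Gamma^c$ without changing their order.

\subsection{The weights and some elementary inequalities}

Define
\begin{equation*}
\tau:=1+t,\qquad m:=1+\min\{t,|t-r|\}.
\end{equation*}
These weights satisfy
\begin{equation}\label{weights}
1\le m\le\tau\le m+r,\qquad |\nabla m|\le1.
\end{equation}
For $x\ne0$, the \emph{good unknown} of a field $W$ is
\begin{equation}\label{good}
GW:=W'-W_0\,\omega,\qquad\text{so that}\qquad W=W_0\,\ell+(0,GW).
\end{equation}
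Note that $G\ell=0$, that $|GW|\le\sqrt2|W|$, and that $G$ commutes with $\p_r$.
We measure decay at a given time, and the size of initial data, by
\begin{equation*}
[W]:=\sup_{x\ne0}\big(\tau m^{1/2}|W|+\tau^{3/2}|GW|\big),\qquad
\|f\|_\Lambda:=\sum_{k\le7}\|\w x^k\nabla^kf\|.
\end{equation*}

\begin{lemma}
If $\mu$ is a bounded Lipschitz function, $w\in H^1(\R^3,\R^3)$ and $\curl w=0$, then
\begin{equation}\label{divcurl}
\|\mu\nabla w\|\ls\|\mu\dive w\|+\|\,|\nabla\mu|\,w\|.
\end{equation}
If $f\in C_0^\infty(\R^3)$, then
\begin{equation}\label{ball}
m^{3/2}|f|\ls\sum_{k\le2}\|m^k\nabla^kf\|.
\end{equation}
If $f$ is measurable and is smooth on every sphere centered at $0$, then for each
$\omega\in\mathbb S^2$,
\begin{equation}\label{ray}
\int_0^\infty|f(s\omega)|^2s^2ds\ls\sum_{|b|\le2}\|\Omega^bf\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{divcurl}, apply $\|\nabla v\|^2=\|\dive v\|^2+\|\curl v\|^2$ to $v=\mu w$.
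For \eqref{ball}, rescale the embedding $H^2\hookrightarrow L^\infty$ from the unit
ball to the ball with center $x$ and radius $m(x)/2$, on which $m\ge m(x)/2$.
For \eqref{ray}, use $H^2(\mathbb S^2)\hookrightarrow L^\infty(\mathbb S^2)$ for each
$s$ and integrate against $s^2ds$.
\end{proof}

\section{Decay estimates of irrotational solutions and the good unknown}\label{sect3}

\begin{lemma}\label{lem:pointwise}
A smooth irrotational field $W$ satisfies, for $x\neq0$,
\begin{equation*}
m|\cA W|+r|\p_rGW|\ls|W|_1+t|LW|.
\end{equation*}
\end{lemma}

\begin{proof}
Denote the right side by $H$, and put $Y=\cA W$. Since $\curl W'=0$, we have
$x\cdot\nabla W_i=x_i\dive W'+\Omega_{ji}W_j$ for $i=1,2,3$. Also
$x_jA_jY=(x\cdot\nabla W_0,\,x\dive W')$. This gives the first of the relations
\begin{equation}\label{two}
r\p_rW=x_jA_jY+O(H),\qquad r\p_rW=tY+SW-tLW=tY+O(H),
\end{equation}
and the second follows from the definitions of $S$ and $L$. Subtracting, we get
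$|(tI-x_jA_j)Y|\ls H$.

The symmetric matrix $tI-x_jA_j$ has the eigenvalue $t-r$ on $\ell$, and the
eigenvalues $t$, $t$, $t+r$ on $\ell^\perp$. As $G\ell=0$, it follows that
\begin{equation*}
\min\{t,|t-r|\}\,|Y|+t|GY|\ls H.
\end{equation*}
Since also $|Y|\ls|W|_1$, we obtain $m|Y|\ls H$. Applying $G$ to the second relation
in \eqref{two} gives $r|\p_rGW|\ls H$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $U$ be an irrotational solution of \eqref{system} with data in $C_0^\infty$, and set
\begin{equation}\label{ED}
E(t):=\sum_{|a|\le7}\|\Gamma^aU(t)\|,\qquad D(t):=\sum_{|a|\le4}[\Gamma^aU(t)].
\end{equation}
There is $C_1=C_1(\la)\ge1$ such that $D(t)\le C_1E(t)$ whenever $D(t)\le1$.
\end{lemma}

\begin{proof}
We work at a fixed time, and use the hypothesis only in the form $t|U|_4\le1$.

\emph{First derivatives.} Let $|a|\le6$. The orders of the two factors in each term
of \eqref{commuted} add up to $|a|+1\le7$, so
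$t|L\Gamma^aU|\ls t|U|_3|U|_{|a|+1}\le|U|_{|a|+1}$. By Lemma~\ref{lem:pointwise},
\begin{equation}\label{first:pw}
m|\cA\Gamma^aU|+r|\p_rG\Gamma^aU|\ls|U|_{|a|+1}.
\end{equation}
Then \eqref{divcurl} with $\mu=m$ yields
\begin{equation}\label{first}
\|m\nabla\Gamma^aU\|\ls E,\qquad|a|\le6.
\end{equation}

\emph{Second derivatives.} For the rest of the proof let $|a|\le4$. Put
$W=\p_i\Gamma^aU$ and $\Phi=\sum_{|b|\le5}|\nabla\Gamma^bU|$. Commuting $\Gamma$ with
$\p_i$ shows that $|W|_1\ls\Phi$. Differentiating \eqref{commuted}, and noting that
$\min\{|b|,|c|\}\le2$, we find
\begin{equation*}
t|LW|\ls t\sum_{b+c=a}\big(|\Gamma^bU||\nabla^2\Gamma^cU|
+|\nabla\Gamma^bU||\nabla\Gamma^cU|\big)\ls t|U|_4\Phi\le\Phi.
\end{equation*}
Thus $m|\cA W|\ls\Phi$ by Lemma~\ref{lem:pointwise}. Now \eqref{divcurl} with
$\mu=m^2$ and \eqref{first} give $\|m^2\nabla^2\Gamma^aU\|\ls\|m\Phi\|\ls E$.
By \eqref{ball},
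\begin{equation}\label{decay1}
m^{3/2}|\Gamma^aU|\ls E.
\end{equation}

\emph{Integration along rays.} Let $(\mu,f)$ be either $(m,\Gamma^aU)$ or
$(r,G\Gamma^aU)$. In both cases $|\p_r\mu|\le1$. Integrating $\p_r(\mu|f|^2)$ from
$x=r\omega$ to infinity, we obtain
\begin{equation*}
r^2\mu|f|^2\le2\int_r^\infty\big(|f|^2+|\mu\p_rf|^2\big)(s\omega)\,s^2ds.
\end{equation*}
Add the two cases and use \eqref{first:pw}, then \eqref{ray}, then \eqref{first}:
\begin{equation}\label{decay2}
\begin{split}
r^2m|\Gamma^aU|^2+r^3|G\Gamma^aU|^2
&\ls\int_0^\infty\big(|U|_5^2+|m\p_r\Gamma^aU|^2\big)(s\omega)\,s^2ds\\
&\ls E^2+\sum_{|b|\le6}\|m\nabla\Gamma^bU\|^2\ls E^2.
\end{split}
\end{equation}
Here we used that $\Omega_{ij}$ commutes with $m\p_r$ and differs from
$\tilde\Omega_{ij}$ by a constant matrix.

By \eqref{weights}, $\tau m^{1/2}\le m^{3/2}+rm^{1/2}$ and
$\tau^{3/2}\ls m^{3/2}+r^{3/2}$. So \eqref{decay1} and \eqref{decay2} imply
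$[\Gamma^aU]\ls E$.
\end{proof}

\section{Energy estimates}\label{sect4}

No field in this section is assumed to be irrotational. Set
\begin{equation*}
h(t):=\tau^{-3/2}+|1+\la|\,\tau^{-1},\qquad \theta:=(1+|r-t|)^{-3/2}.
\end{equation*}

\subsection{The cubic terms}

\begin{lemma}\label{lem:cubic}
For any $\R^4$-valued fields $X,Y,Z$, any $j$ and $x\ne0$,
\begin{equation*}
|Z\cdot B_j(X)Y|+|Z\cdot B_j(Y)X|\ls
[X]\Big\{h\big(|Y|^2+|Z|^2\big)+\theta\big(|GY|^2+|GZ|^2\big)\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $Z\cdot B_j(X)Y=X_j\,Y\cdot Z+\la X_0(Y_0Z_j+Y_jZ_0)$. Taking $X=Y=Z=\ell$
proves \eqref{null}. Now decompose $X$, $Y$ and $Z$ as in \eqref{good}. By
trilinearity and \eqref{null}, the left side in the lemma is at most a constant times
\begin{equation*}
\big(|1+\la||X|+|GX|\big)|Y||Z|+|X||GY||Z|+|X||Y||GZ|.
\end{equation*}
The first term is at most $[X]h|Y||Z|$. Since $m\le\tau$, we have
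$|X|\le[X]\tau^{-3/4}m^{-3/4}$, and so
\begin{equation*}
|X||GY||Z|\le[X]\big(\tau^{-3/2}|Z|^2+m^{-3/2}|GY|^2\big).
\end{equation*}
This has the required bound because $m^{-3/2}\le\tau^{-3/2}+\theta$. The last term is
the same with $Y$ and $Z$ exchanged.
\end{proof}

\subsection{The linear energy inequality}

\begin{lemma}\label{lem:energy}
Let $\bar U$ and $V$ be $C^1$ fields on $[0,T]\times\R^3$. Let finitely many fields
$W_a\in C([0,T],H^1)\cap C^1([0,T],L^2)$ satisfy
\begin{equation}\label{linear}
LW_a+Q(\bar U+V,W_a)=F_a+R_a,
\end{equation}
and write $\|\mathbf W\|=\sum_a\|W_a\|$. Suppose that for some constants
$\eta,\beta\ge0$, at every time in $[0,T]$:

(a) $[\bar U]+\sum_j[\p_j\bar U]\le\eta$, and each $F_a$ is a finite sum of terms of
the form $B_j(X)W_b$ or $B_j(W_b)X$ with $[X]\le\eta$;

(b) $\|V\|_{W^{1,\infty}}\le\beta$ and $\|R_a\|\le\beta\|\mathbf W\|$.

\noindent There are $\eta_0\in(0,1]$ and $C_2\ge1$, depending only on $\la$ and on the
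numbers of fields and terms, such that for $\eta\le\eta_0$ and $0\le t\le T$,
\begin{equation}\label{energy}
\|\mathbf W(t)\|\le C_2\|\mathbf W(0)\|
\exp\Big(C_2\eta\int_0^th(s)\,ds+C_2\beta t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\int_0^{r-t}(1+|s|)^{-3/2}ds$. Then $|q|\le2$, $\p_tq=-\theta$ and
$\nabla q=\theta\omega$. Put
\begin{equation*}
\cE:=\sum_a\int e^q|W_a|^2dx,\qquad \cG:=\sum_a\int e^q\theta|GW_a|^2dx.
\end{equation*}
Take the scalar product of \eqref{linear} with $2e^qW_a$ and integrate by parts. The
matrices $A_j$ and $B_j$ are symmetric, and $W\cdot(I-\omega_jA_j)W=|GW|^2$. Therefore
\begin{equation*}
\frac{d\cE}{dt}+\cG=\sum_a\int e^q\,W_a\cdot
\Big\{B_j\big((\p_j+\theta\omega_j)(\bar U+V)\big)W_a+2F_a+2R_a\Big\}dx.
\end{equation*}
Since $|\theta\omega_j|\le1$, (a) gives $[(\p_j+\theta\omega_j)\bar U]\le\eta$. So
Lemma~\ref{lem:cubic} applies to the terms containing $\bar U$ or $F_a$, while (b)
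bounds those containing $V$ or $R_a$. We get
\begin{equation*}
\frac{d\cE}{dt}+\cG\le C\eta(h\cE+\cG)+C\beta\cE.
\end{equation*}
If $C\eta_0\le1$, the terms with $\cG$ can be dropped. As $\cE$ is comparable to
$\|\mathbf W\|^2$, Gronwall's inequality gives \eqref{energy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect5}

We apply Lemma~\ref{lem:energy} twice. The numbers of fields and terms are absolute
constants each time, so we fix $\eta_0$ and $C_2$ that serve for both applications.

\begin{lemma}\label{lem:stability}
There are $\ve_1,\kappa_1>0$, depending only on $\la$, with the following property.
Let $\bar U^0\in C_0^\infty$ be irrotational and let $U^0\in H^N$ with $N\ge4$. Suppose
that positive numbers $\bar\ve,d,T$ satisfy
\begin{equation}\label{small}
\|\bar U^0\|_\Lambda\le\bar\ve\le\ve_1,\qquad \|U^0-\bar U^0\|_{H^3}\le d,\qquad
\bar\ve\int_0^Th(s)\,ds+Td\le\kappa_1.
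\end{equation}
Then the solutions $\bar U$ and $U$ of \eqref{system} with these data exist on $[0,T]$.
Moreover $U\in C([0,T],H^N)$, and on this interval $\|\bar U\|_{L^\infty}\ls\bar\ve$
and $\|U-\bar U\|_{H^3}\ls d$.
\end{lemma}

\begin{proof}
\emph{The irrotational flow.} Define $E$ and $D$ by \eqref{ED} for $\bar U$. The
function $D$ is continuous, since $\bar U$ is smooth and is supported in a fixed ball
on compact time intervals. At $t=0$ we have $\tau=m=1$, and $S$ acts as $r\p_r$. So the
Sobolev embedding gives $D(0)+E(0)\le C_0\bar\ve$. Put
\begin{equation*}
M=2eC_0C_1C_2,\qquad \ve_1=\eta_0/M,\qquad\text{and require}\quad C_2M\kappa_1\le1.
\end{equation*}
Suppose that $\bar U$ exists and $D\le M\bar\ve$ on $[0,t]$, where $t\le T$. By
\eqref{commuted}, the fields $W_a=\Gamma^a\bar U$ with $|a|\le7$ satisfy
\begin{equation*}
LW_a+Q(\bar U,W_a)=-\sum_{b+c=a,\ |b|\ge1}B_j(\Gamma^b\bar U)\,\p_j\Gamma^c\bar U.
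\end{equation*}
Both $\Gamma^b\bar U$ and $\p_j\Gamma^c\bar U$ belong to the family $(W_a)$. Their
orders add up to at most $8$, so one of them has order at most $4$ and can serve as
$X$ in (a). Hence Lemma~\ref{lem:energy} applies with $\eta=M\bar\ve$, $V=R_a=0$ and
$\beta=0$. Together with Lemma~\ref{lem:decay} it gives
\begin{equation*}
D(t)\le C_1E(t)\le C_1C_2C_0\,\bar\ve\,e^{C_2M\kappa_1}\le\tfrac12M\bar\ve.
\end{equation*}
Now $D(0)<M\bar\ve$, and $D$ controls $\|\bar U\|_{W^{1,\infty}}$. By continuity and
the local theory, $\bar U$ exists on $[0,T]$ and $D\le M\bar\ve$ there.

\emph{The difference.} As long as $U$ exists, $V=U-\bar U$ solves
$LV+Q(\bar U+V,V)+Q(V,\bar U)=0$. Thus the fields $W_\alpha=\p_x^\alpha V$ with
$|\alpha|\le3$ satisfy \eqref{linear}, where
\begin{align*}
F_\alpha&=-\sum_{\nu<\alpha}\binom\alpha\nu B_j(\p_x^{\alpha-\nu}\bar U)\,\p_j\p_x^\nu V
-\sum_{\nu\le\alpha}\binom\alpha\nu B_j(\p_x^{\alpha-\nu}V)\,\p_j\p_x^\nu\bar U,\\
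R_\alpha&=-\sum_{\nu<\alpha}\binom\alpha\nu B_j(\p_x^{\alpha-\nu}V)\,\p_j\p_x^\nu V.
\end{align*}
In $F_\alpha$, at most three derivatives fall on $V$ and at most four on $\bar U$. So
(a) holds again with $\eta=M\bar\ve$. The terms of $R_\alpha$ are bounded by multiples
of $|\nabla^kV||\nabla^lV|$ with $k,l\ge1$ and $k+l\le4$. The embeddings
$H^2\hookrightarrow L^\infty$ and $H^1\hookrightarrow L^4$ therefore give
\begin{equation*}
\|V\|_{W^{1,\infty}}\le C_3\|V\|_{H^3},\qquad \|R_\alpha\|\le C_3\|V\|_{H^3}^2.
\end{equation*}
Put $M'=2e^2C_2$, and require also $C_2C_3M'\kappa_1\le1$. If $\|V\|_{H^3}\le M'd$ on
$[0,t]$, where $t\le T$, then (b) holds with $\beta=C_3M'd$. By \eqref{energy},
\begin{equation*}
\|V(t)\|_{H^3}\le C_2\,d\,e^{C_2M\kappa_1+C_2C_3M'\kappa_1}\le\tfrac12M'd.
\end{equation*}
By continuity, $\|V\|_{H^3}\le M'd$ at all times in $[0,T]$ at which $U$ exists. This
bounds $\|U\|_{W^{1,\infty}}$, so the local theory gives $U\in C([0,T],H^N)$.
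\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|\widehat{\mathbb Pu^0}(\xi)|=|\xi|^{-1}|\widehat{\curl u^0}(\xi)|$, Hardy's
inequality in the variable $\xi$ shows that
\begin{equation}\label{dstar:dl}
\dl_*\ls\|\,|x|\curl u^0\|+\|\curl u^0\|_{H^2}\ls\dl.
\end{equation}
It thus suffices to prove the statement of Remark~\ref{rem:stronger}. Let $N\ge7$. We
may assume $\ve>0$. It remains to prepare the data for Lemma~\ref{lem:stability}.

The operator $(\w x\nabla)^k-\w x^k\nabla^k$ is a sum of terms $O(\w x^l)\nabla^l$ with
$l<k$. Hence $(\rho^0,u^0)\in H^N$ and $\|(\rho^0,u^0)\|_\Lambda\ls\ve$. By the Sobolev
embedding, $\w x^k|\nabla^k\rho^0|\ls\ve$ for $k\le3$. For small $\ve_0$, the chain rule
then shows that $\sigma^0=((1+\rho^0)^\la-1)/\la$ satisfies
$\|\sigma^0\|_\Lambda\ls\ve$. Also $U^0:=(\sigma^0,u^0)\in H^N$.

Write $u^0=\mathbb Pu^0+w$, where $w=\nabla\phi\in H^N$ and $\phi\in\dot H^1$. The
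function $\phi$ is smooth because $\Delta\phi=\dive u^0$, and $\phi/r\in L^2$ by
Hardy's inequality. For $1\le k\le7$, apply \eqref{divcurl} to the derivatives of $w$
of order $k-1$ with $\mu=\min\{\w x,n\}^k$, and let $n\to\infty$. This gives
\begin{equation*}
\|\w x^k\nabla^kw\|\ls\|\w x^k\nabla^ku^0\|+\|\w x^{k-1}\nabla^{k-1}w\|.
\end{equation*}
Since $\|w\|\le\|u^0\|$, we conclude that $\|(\sigma^0,w)\|_\Lambda<C_4\ve$ for some
$C_4=C_4(\la)$.

Take $\chi\in C_0^\infty$ equal to $1$ on the unit ball, and let $\chi_n(x)=\chi(x/n)$
for $n\ge1$. The field
\begin{equation*}
\bar U^0_n:=\big(\chi_n\sigma^0,\nabla(\chi_n\phi)\big)
\end{equation*}
is irrotational and belongs to $C_0^\infty$. As $|\nabla^k\chi_n|\ls\w x^{-k}$ for
$k\le8$, uniformly in $n$,
\begin{equation*}
\|\bar U^0_n-(\sigma^0,w)\|_\Lambda\ls\|\phi/r\|_{L^2(r\ge n)}
+\sum_{k\le7}\|\w x^k\nabla^k(\sigma^0,w)\|_{L^2(r\ge n)}\longrightarrow0.
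\end{equation*}
So for every $d>\dl_*$ there is an $n$ with $\|\bar U^0_n\|_\Lambda\le C_4\ve$ and
$\|U^0-\bar U^0_n\|_{H^3}\le d$.

Now let $T<\infty$ satisfy $T\dl_*\le\kappa_0$, and in the polytropic case also
$\ve\log(1+T)\le\kappa_0$. Recall that $1+\la=0$ in the Chaplygin case. In both cases,
\begin{equation*}
C_4\ve\int_0^Th(s)\,ds+T\dl_*\le2C_4\ve_0+\big(C_4|1+\la|+1\big)\kappa_0.
\end{equation*}
Choose $\ve_0\le\ve_1/C_4$ and $\kappa_0$ so small that the right side is less than
$\kappa_1$. Then \eqref{small} holds with $\bar\ve=C_4\ve$, some
$d\in(\dl_*,\dl_*+\ve]$ and $\bar U^0=\bar U^0_n$. Lemma~\ref{lem:stability} yields a
solution $(\sigma,u)\in C([0,T],H^N)$ of \eqref{reduced} with data $U^0$.

Finally, $\dl_*\le\|u^0\|_{H^3}\ls\ve$, so $|\sigma|\ls\ve+d\ls\ve$. After decreasing
$\ve_0$ we have $1+\la\sigma\ge\frac12$. Then $\rho=(1+\la\sigma)^{1/\la}$ is positive,
$(\rho-1,u)\in C([0,T],H^N)$, and $(\rho,u)$ solves \eqref{Euler}. This proves (i)
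and (ii).
\end{proof}

\end{document}
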